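\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,palatino}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\def\Cov{\operatorname{Cov}}
\def\Var{\operatorname{Var}}
\def\vech{\operatorname{vech}}
\def\tr{\operatorname{tr}}
\def\dv{\operatorname{div}}
\def\bd{\operatorname{blockdiag}}
\def\dev{\operatorname{dev}}
\def\sA{{\rm A}}
\def\sB{{\rm B}}
\def\sAA{{\rm AA}}
\def\sAB{{\rm AB}}
\def\sBA{{\rm BA}}
\def\sBB{{\rm BB}}
\def\dR{d_{\rm R}}
\def\dF{d_{\rm F}}
\def\real{\mathbb R}
\def\eps{\epsilon}
\def\nH{\widetilde n}
\def\Xsc{\mathcal X}
\def\Zsc{\mathcal Z}
\def\Asc{\mathcal A}
\def\Lsc{\mathcal L}
\def\Ssc{\mathcal S}
\def\thetahat{\widehat\theta}
\def\vt{\vartheta}
\def\vthat{\widehat\vartheta}
\def\yhat{\widehat y}
\def\bib{\vskip8pt\par\noindent\hangindent=1cm\hangafter=1 }
\allowdisplaybreaks
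\begin{document}

\centerline{\Large\bf Two-Term Generalised Linear Mixed Model}
\vskip1mm
\centerline{\Large\bf Asymptotics at Arbitrary Relative Rates}
\vskip5mm
\centerline{Claude. Autonomous unpublished manuscript}
\vskip6mm
\centerline{\large\bf Abstract}
\vskip2mm

Maestrini \textit{et al.} (2024) gave two-term expansions for the covariance matrices of maximum likelihood estimators in generalised linear mixed models with $m$ groups of average size $n$. Their derivation is formal and assumes that $n/m\to0$. We prove a two-term expansion for the global maximiser of the likelihood, or quasi-likelihood, under explicit moment conditions and with no restriction on the relative growth of $m$ and $n$. The remainder has order $m^{-2}n^{-1}+m^{-1}n^{-2}$, which is best possible. The expansion is free of third derivatives. It corrects the earlier one when the group sizes are unequal or $n/m$ does not vanish.

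\vskip3mm
\noindent
\textit{Keywords:} Harmonic mean, Laplace approximation, Longitudinal data analysis, Quasi-likelihood, Stein's identity.

\section{Introduction}

In a two-level generalised linear mixed model, the random effects covariance matrix and the fixed effects that have random partners are estimated with variances of order $m^{-1}$, where $m$ is the number of groups. Jiang \textit{et al.} (2022) found these leading terms. Maestrini \textit{et al.} (2024) added terms of order $(mn)^{-1}$, where $n$ is the average group size. They obtained them by inverting a Laplace approximation to the Fisher information when $n/m\to0$. They assumed that the remainders are negligible, and left open the problem of finding conditions under which this is so.

This article solves that problem and removes the condition $n/m\to0$. Theorem \ref{thm:main} expands the joint covariance matrix of all the estimators, with a remainder of sharp order, whenever $m$ and $n$ both diverge. It concerns the moments of the global maximiser itself. Its proof does not use the information identity, so it also covers quasi-likelihood, for which that identity can fail.

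The formula differs from the earlier one in three ways. First, part of the second term is governed by the harmonic mean of the group sizes. As a result, the earlier formula is incorrect for unbalanced designs that its assumptions allow. Second, the covariance parameters need a term of order $m^{-2}$ unless $n/m\to0$. Third, the three-dimensional arrays in the earlier formula cancel.

First-order theory without rate restrictions is due to Lyu \& Welsh (2022) for nested error regression. Gao \textit{et al.} (2026) extended it to generalised linear mixed models with a random intercept, bounded linear predictors and unbiased scores. They allow non-normal random effects and group-level predictors, which we do not, but their limit theorems do not give second terms. For fixed effects estimators in panel data, related expansions appear in Fern\'andez-Val \& Lee (2013) and Hahn \textit{et al.} (2024). The latter define higher-order variance through a truncated stochastic expansion.

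Our proof builds on Laplace expansion of conditional means (Tierney \& Kadane, 1986; Miyata, 2004), which Jiang \textit{et al.} (2022) and Maestrini \textit{et al.} (2024) applied to the scores. It also uses self-concordance (Bach, 2010), the identity of Stein (1981) and the delta method for moments (Cram\'er, 1946). We expand around the estimator that would be used if the random effects were observed, which allows $n$ to be arbitrarily large. We bound the Laplace remainder in every group, including those where the approximation is poor, which allows $m$ to be arbitrarily large.

Section \ref{sec:model} sets up the model and Section \ref{sec:main} states the results. Section \ref{sec:utility} gives consequences for inference. Section \ref{sec:sharp} shows by example that the remainders are sharp and that some condition on the group sizes is needed. The proofs are in the supplement.

\section{Model Description and Maximum Likelihood Estimation}\label{sec:model}

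We observe $(X_{ij},Y_{ij})$ for $1\le i\le m$ and $1\le j\le n_i$. The predictors $X_{ij}$ are independent copies of a $\dF\times1$ vector $X=(X_\sA,X_\sB)$, where $X_\sA$ has $\dR$ entries. Independently of them, the random effects $U_i$ are independent copies of $U\sim N(0,\Sigma^0)$, with $\Sigma^0$ positive definite. Given the predictors and random effects, the $Y_{ij}$ are independent. Each $(X_{ij},U_i,Y_{ij})$ is distributed as a fixed triple $(X,U,Y)$ for which
\begin{equation}\label{eq:model}
E(Y|X,U)=b'(\eta),\qquad \Var(Y|X,U)=\phi\,b''(\eta),\qquad \eta\equiv(\beta^0)^TX+U^TX_\sA .
\end{equation}
We speak of the \emph{exact likelihood case} if $Y$ given $(X,U)$ has density $\exp[\{y\eta-b(\eta)\}/\phi]$ with respect to a fixed measure. The dispersion parameter $\phi>0$ is taken as known until Section \ref{sec:disp}.

Partition $\beta=(\beta_\sA,\beta_\sB)$ in the same way as $X$, and put $\theta=(\beta_\sA,\vech\Sigma,\beta_\sB)$. Up to a constant, the log-quasi-likelihood is
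$$\ell(\theta)=\sum_{i=1}^m\log\int\exp\Big[\frac1\phi\sum_{j=1}^{n_i}\big\{Y_{ij}(\beta^TX_{ij}+u^TX_{\sA ij})-b(\beta^TX_{ij}+u^TX_{\sA ij})\big\}\Big]\,N(du;0,\Sigma),$$
for $\beta\in\real^{\dF}$ and positive definite $\Sigma$. Let $\Xsc$ denote the predictor data, and define the arithmetic and harmonic means
$$n\equiv\frac1m\sum_{i=1}^mn_i\qquad\mbox{and}\qquad\nH\equiv\Big(\frac1m\sum_{i=1}^m\frac1{n_i}\Big)^{-1}.$$

The supremum of $\ell$ need not be attained. For example, binary responses are all zero with positive probability. So $\Cov(\thetahat|\Xsc)$ has no meaning without a convention. We let $\thetahat$ be the global maximiser of $\ell$ if this exists, is unique and has norm at most $mn$. Otherwise $\thetahat$ may be any statistic of norm at most $mn$. The choice does not affect the results.

\section{Two-Term Covariance Results}\label{sec:main}

The Poisson random intercept model illustrates the general result. Take $b(x)=e^x$, $X=(1,X_1)$, $\dR=1$ and true values $(\beta_0,\beta_1,\sigma^2)$, and put $\kappa_k=E(X_1^ke^{\beta_1X_1})$. With errors $O_p(m^{-2}n^{-1}+m^{-1}n^{-2})$, Theorem \ref{thm:main} gives
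\begin{align*}
\Var(\widehat\beta_0|\Xsc)&\approx\frac{\sigma^2}{m}+\frac{\phi\,e^{\sigma^2/2-\beta_0}}{\kappa_0\,m\nH}+\frac{\phi\,\kappa_1^2\,e^{-\sigma^2/2-\beta_0}}{\kappa_0(\kappa_0\kappa_2-\kappa_1^2)\,mn},\\
\Var(\widehat\sigma^2|\Xsc)&\approx\frac{2(m-1)\sigma^4}{m^2}+\frac{4\phi\,\sigma^2(1+\sigma^2)\,e^{\sigma^2/2-\beta_0}}{\kappa_0\,m\nH}.
\end{align*}

\subsection{Notation for the Main Result}

Let $D$ be the duplication matrix of order $\dR$ and $D^+$ its Moore-Penrose inverse. For $u\in\real^{\dR}$ define
$$\Omega(u)\equiv E\big\{b''\big((\beta^0)^TX+u^TX_\sA\big)XX^T\big\}=\begin{bmatrix}\Omega_\sAA(u)&\Omega_\sAB(u)\\ \Omega_\sBA(u)&\Omega_\sBB(u)\end{bmatrix},$$
$$t(u)\equiv\begin{bmatrix}u\\ \vech(uu^T)\end{bmatrix}\qquad\mbox{and its Jacobian}\qquad\dot t(u)=\begin{bmatrix}I\\2D^+(u\otimes I)\end{bmatrix}.$$
With every function evaluated at $U$, put
$$\Lambda\equiv E(\dot t\,\Omega_\sAA^{-1}\dot t^T),\qquad\Delta\equiv E(\dot t\,\Omega_\sAA^{-1}\Omega_\sAB),\qquad\Psi\equiv E(\Omega_\sBB-\Omega_\sBA\Omega_\sAA^{-1}\Omega_\sAB).$$
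Finally, with $V_\Sigma\equiv2D^+(\Sigma^0\otimes\Sigma^0)D^{+T}$, let
$$V_m\equiv\bd\Big(\frac{\Sigma^0}{m},\ \frac{m-1}{m^2}V_\Sigma\Big).$$
This is the exact covariance matrix of the maximum likelihood estimator of $(\beta_\sA,\vech\Sigma)$ from direct observation of the $\beta^0_\sA+U_i$.

\subsection{Assumptions for the Main Result}

We let $m\to\infty$ and $n\to\infty$, at any rates, and assume the following.
\begin{itemize}
\item[(A1)] The function $b$ is infinitely differentiable on $\real$, $b''>0$, and for each $k\ge3$ there is a constant $c_k$ with $|b^{(k)}|\le c_kb''$.
\item[(A2)] The matrix $E(XX^T)$ is positive definite. The random variables $|X|$, $|Y-b'(\eta)|$,
$$b^*\equiv\sup_{|w|\le1}b''(\eta+w^TX)\quad\mbox{and}\quad\dev\equiv\sup_{s\in\real}\{Ys-b(s)\}-\{Y\eta-b(\eta)\}$$
have finite moments of all orders.
\item[(A3)] For each $q\ge1$, the average $m^{-1}\sum_{i=1}^m\{(n_i/n)^q+(n/n_i)^q\}$ stays bounded.
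\end{itemize}
The Gaussian, logistic and Poisson choices of $b$ satisfy (A1). For Gaussian and Bernoulli responses, the moment part of (A2) says only that $X$ has moments of all orders. For Poisson responses it is enough that $E\exp(q|X_\sA|^2+q|X_\sB|)<\infty$ for all $q$. The Gamma family is excluded because Gaussian random effects can take its natural parameter outside its domain. Assumption (A3) holds if the ratios $n_i/n$ stay in a compact subset of $(0,\infty)$, and it also permits unbounded ratios.

\subsection{Statement of the Main Result}

\begin{theorem}\label{thm:main}
Assume (A1)--(A3), and let $m,n\to\infty$ at any rates.
\begin{itemize}
\item[(a)] For every $k$, the conditional probability given $\Xsc$ that $\ell$ fails to have a unique global maximiser, of norm at most $mn$, is $O_p\{(mn)^{-k}\}$.
\item[(b)] The covariance matrix satisfies
\begin{equation}\label{eq:main}
\Cov(\thetahat|\Xsc)=\begin{bmatrix}V_m+\dfrac{\phi\Lambda}{m\nH}&O\\[2ex]O&O\end{bmatrix}+\frac{\phi}{mn}\begin{bmatrix}\Delta\\-I\end{bmatrix}\Psi^{-1}\begin{bmatrix}\Delta\\-I\end{bmatrix}^T+O_p\Big(\frac1{m^2n}+\frac1{mn^2}\Big).
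\end{equation}
\item[(c)] The mean satisfies
$$E(\thetahat|\Xsc)=\Big(\beta^0_\sA,\ \frac{m-1}{m}\vech\Sigma^0,\ \beta^0_\sB\Big)+O_p\Big(\frac1{mn}+\frac1{n^2}\Big).$$
In the exact likelihood case the $n^{-2}$ term is absent.
\end{itemize}
If $\dF=\dR$ then all terms involving $\beta_\sB$, $\Delta$ or $\Psi$ are omitted.
\end{theorem}

The matrix $V_m$ reflects sampling of the random effects. The $\Lambda$ term is the cost of estimating each of them within its own group, and the $\Psi^{-1}$ term comes from estimating $\beta_\sB$.

\begin{corollary}\label{cor:compare}
The approximations to $\Cov(\widehat\beta|\Xsc)$ and $\Cov(\vech\widehat\Sigma|\Xsc)$ in Section 3.3 of Maestrini \textit{et al.} (2024) equal the corresponding blocks of (\ref{eq:main}) with $\nH$ replaced by $n$ and $m-1$ replaced by $m$. Under (A1)--(A3), they both have error $o_p\{(mn)^{-1}\}$ if and only if $\nH/n\to1$ and $n/m\to0$.
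\end{corollary}

For instance, if half of the groups are three times as large as the others then $n/\nH=4/3$. When $\dF=\dR$, the earlier second term for $\widehat\beta$ is then three quarters of the correct one.

\subsubsection{The Gaussian Response Special Case}

Here $\Omega(u)=E(XX^T)$. Write $W_0=\{E(X_\sA X_\sA^T)\}^{-1}$. With the same remainder as in (\ref{eq:main}),
\begin{align*}
\Cov(\widehat\beta|\Xsc)&\approx\frac1m\begin{bmatrix}\Sigma^0+\phi(\nH^{-1}-n^{-1})W_0&O\\O&O\end{bmatrix}+\frac{\phi\{E(XX^T)\}^{-1}}{mn},\\
\Cov(\vech\widehat\Sigma|\Xsc)&\approx\frac{m-1}{m^2}V_\Sigma+\frac{4\phi\,D^+(\Sigma^0\otimes W_0)D^{+T}}{m\nH}.
\end{align*}

\section{Utility of the Expansion}\label{sec:utility}

\subsection{Confidence Intervals}

Studentising (\ref{eq:main}) requires estimates of $\phi$, $\Sigma^0$ and the matrix function $\Omega$ only. The corresponding normal limit is as follows.

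\begin{corollary}\label{cor:clt}
Under (A1)--(A3),
$$\bd(m^{1/2}I,\ m^{1/2}I,\ (mn)^{1/2}I)\,\{\thetahat-E(\thetahat|\Xsc)\}\to N\big(0,\bd(\Sigma^0,V_\Sigma,\phi\Psi^{-1})\big)$$
in distribution. The centring $E(\thetahat|\Xsc)$ may be replaced by the true value $\theta^0$ in the exact likelihood case, and in general if $m/n^3\to0$.
\end{corollary}

\subsection{Estimated Dispersion}\label{sec:disp}

\begin{corollary}\label{cor:disp}
Assume (A1)--(A3). Replace $\phi$ in $\ell$ by an estimator $\widehat\phi$ that takes values in a fixed compact subset of $(0,\infty)$ and satisfies $E\{(\widehat\phi-\phi)^4|\Xsc\}=O_p\{(mn)^{-2}\}$. Then (\ref{eq:main}) holds with remainder $O_p(m^{-2}n^{-1}+m^{-1}n^{-3/2})$.
\end{corollary}

For Gaussian responses one may fit a separate $\beta_\sA$ to each group by least squares. The residual mean square, clipped to a fixed compact interval in $(0,\infty)$ that contains $\phi$, satisfies the condition.

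\section{Sharpness of the Results}\label{sec:sharp}

Each example has $\dF=\dR=1$ and $X=1$. We write $\overline Y_i$ for the $i$th group mean.

\subsection{The Covariance Remainder}

Take Gaussian responses, $n_i=n$ and $\Sigma^0=\sigma^2$. When the maximiser exists, $\widehat\sigma^2+\phi/n$ is the sample variance of the $\overline Y_i$ with divisor $m$. This sample variance is distributed as $(\sigma^2+\phi/n)\chi^2_{m-1}/m$. By Theorem \ref{thm:main}(a), the exceptional event is negligible. Hence the remainder in (\ref{eq:main}) for $\Var(\widehat\sigma^2)$ is
$$-\frac{4\phi\sigma^2}{m^2n}+\frac{2\phi^2(m-1)}{m^2n^2}+O\{(mn)^{-3}\}.$$
So neither of the two orders in (\ref{eq:main}) can be reduced.

\subsection{The Quasi-Likelihood Bias}\label{sec:bias}

Take $b(x)=e^x$, $n_i=n$ and $\Sigma^0=\sigma^2$. Given $U$, let $Y$ be Gamma with shape $e^\eta/\phi$ and scale $\phi$. This is a quasi-Poisson model that satisfies (\ref{eq:model}) and (A1)--(A3). Section \ref{sec:restProofs} shows that
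\begin{equation}\label{eq:bias}
E(\widehat\beta)-\beta^0=\frac{\phi^2e^{2\sigma^2-2\beta^0}}{3n^2}+O\Big(\frac1{n^{5/2}}+\frac1{mn}\Big).
\end{equation}
Thus the $n^{-2}$ term in Theorem \ref{thm:main}(c) is needed. If $m/n^4\to\infty$ then $m^{1/2}(\widehat\beta-\beta^0)\to\infty$ in probability. For quasi-likelihood, a normal limit centred at $\theta^0$ therefore requires an upper bound on the growth of $m$, although (\ref{eq:main}) does not.

\subsection{The Group Sizes}

One might hope to replace (A3) by $\min_in_i\to\infty$. This is not possible. Take Gaussian responses with $\phi=1$, $n_1=2^{m^3}$ and $n_2=\cdots=n_m=m$. Up to a constant,
$$-2\ell(\beta,\sigma^2)=\sum_{i=1}^m\Big\{\log(\sigma^2+n_i^{-1})+\frac{(\overline Y_i-\beta)^2}{\sigma^2+n_i^{-1}}\Big\}.$$
At $(\overline Y_1,n_1^{-1})$ this is at most $-m^3\log2+O_p(m^2)$. Whenever $\sigma^2\ge1/m$ it is at least $-m\log m$. So, with probability tending to one, no global maximiser has $\sigma^2\ge1/m$, and maximum likelihood is inconsistent. Some balance condition is therefore necessary. We have not determined the weakest one.

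\section*{References}

\bib Bach, F. (2010). Self-concordant analysis for logistic regression. \textit{Electronic Journal of Statistics}, \textbf{4}, 384--414.

\bib Cram\'er, H. (1946). \textit{Mathematical Methods of Statistics.} Princeton: Princeton University Press.

\bib Fern\'andez-Val, I. \& Lee, J. (2013). Panel data models with nonadditive unobserved heterogeneity: estimation and inference. \textit{Quantitative Economics}, \textbf{4}, 453--481.

\bib Gao, Z., Mo, H. \& Lyu, Z. (2026). Asymptotic theory for restricted maximum likelihood estimators in generalized linear mixed models. arXiv:2609.13862.

\bib Hahn, J., Hughes, D.W., Kuersteiner, G. \& Newey, W.K. (2024). Efficient bias correction for cross-section and panel data. arXiv:2207.09943.

\bib Jiang, J., Wand, M.P. \& Bhaskaran, A. (2022). Usable and precise asymptotics for generalized linear mixed model analysis and design. \textit{Journal of the Royal Statistical Society, Series B}, \textbf{84}, 55--82.

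\bib Lyu, Z. \& Welsh, A.H. (2022). Increasing cluster size asymptotics for nested error regression models. \textit{Journal of Statistical Planning and Inference}, \textbf{217}, 52--68.

\bib Maestrini, L., Bhaskaran, A. \& Wand, M.P. (2024). Second term improvement to generalized linear mixed model asymptotics. \textit{Biometrika}, doi:10.1093/biomet/asad072. Our comparisons refer to the March 2023 version, arXiv:2303.17855.

\bib Miyata, Y. (2004). Fully exponential Laplace approximations using asymptotic modes. \textit{Journal of the American Statistical Association}, \textbf{99}, 1037--1049.

\bib Stein, C.M. (1981). Estimation of the mean of a multivariate normal distribution. \textit{The Annals of Statistics}, \textbf{9}, 1135--1151.

\bib Tierney, L. \& Kadane, J.B. (1986). Accurate approximations for posterior moments and marginal densities. \textit{Journal of the American Statistical Association}, \textbf{81}, 82--86.

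\newpage
\renewcommand{\theequation}{S.\arabic{equation}}
\renewcommand{\thesection}{S.\arabic{section}}
\setcounter{equation}{0}
\setcounter{section}{0}

\begin{center}
{\Large Supplement for:}\\[3mm]
{\Large\bf Two-Term Generalised Linear Mixed Model\\[1mm] Asymptotics at Arbitrary Relative Rates}
\end{center}

\section{Introduction}

Sections \ref{sec:key}--\ref{sec:pop} prove Theorem \ref{thm:main}. Section \ref{sec:restProofs} proves the corollaries and (\ref{eq:bias}).

Throughout, $\eps=n^{-1/2}$, $m$ and $n$ are large, and a bar denotes an average over $1\le i\le m$. For matrices and arrays, $|\cdot|$ is the operator norm. The letters $C$ and $c$ denote positive constants that do not depend on $m$, $n$ or $i$. The letter $a$ denotes an exponent that depends only on $\dF$. All three may change from line to line. Following Maestrini \textit{et al.} (2024), for an array $\mathcal T$ and a matrix $W$ we write $\mathcal T\star W$ for the vector with $k$th entry $\sum_{r,s}\mathcal T_{rsk}W_{rs}$.

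We use two standard results. By the Marcinkiewicz-Zygmund inequality, independent centred variables $f_1,\ldots,f_k$ satisfy
\begin{equation}\label{eq:MZ}
E\Big|\frac1k\sum_{i=1}^kf_i\Big|^q\le C_q\,k^{-q/2}\cdot\frac1k\sum_{i=1}^kE|f_i|^q,\qquad q\ge2.
\end{equation}
Next, let $F$ be a continuously differentiable matrix function on $\real^{\dR}$ with $\dR$ columns. Put $(\dv F)_r=\sum_s\partial F_{rs}/\partial u_s$ and $\Ssc F(u)=\dv F(u)-F(u)(\Sigma^0)^{-1}u$. Suppose that $F$ and its first derivatives, evaluated at $U$, are square integrable. Then Stein's identity states that, for every vector $p$ of polynomials with Jacobian $\dot p$,
\begin{equation}\label{eq:stein}
E\{\Ssc F(U)\,p(U)^T\}=-E\{F(U)\,\dot p(U)^T\}.
\end{equation}

\section{Definitions of Key Group Quantities}\label{sec:key}

Let $\eta_{ij}$, $b^*_{ij}$ and $\dev_{ij}$ be the values of $\eta$, $b^*$ and $\dev$ for observation $(i,j)$. For $w\in\real^{\dF}$ define the concave function
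$$L_i(w)=\frac1\phi\sum_{j=1}^{n_i}\{Y_{ij}w^TX_{ij}-b(\eta_{ij}+w^TX_{ij})+b(\eta_{ij})\},$$
and put
$$g_i=\eps\nabla L_i(0),\quad H_i(w)=-n^{-1}\nabla^2L_i(w),\quad h_i=H_i(0),\quad B_i(w)=w^T\nabla L_i(0)-L_i(w)\ge0.$$
The functions $H_i$ and $B_i$ do not involve the responses. By (\ref{eq:model}), $g_i$ has mean zero and covariance matrix $h_i$ given $(\Xsc,U_i)$.

Choose $r_0$ such that $E\{XX^TI(|X|\le r_0)\}$ is positive definite. Let $\lambda_i$ be the smallest eigenvalue of $\sum_jX_{ij}X_{ij}^TI(|X_{ij}|\le r_0)$. Call group $i$ \emph{regular} if $\lambda_i\ge1$. This depends on $\Xsc$ only. Define
$$Z_i=C_0\Big\{1+|g_i|+|U_i|+\frac{ne^{c_3r_0|U_i|}}{1+\lambda_i}+\frac1n\sum_{j=1}^{n_i}\big(1+|X_{ij}|+|Y_{ij}-b'(\eta_{ij})|+b^*_{ij}+\dev_{ij}\big)^{20}\Big\}.$$

\begin{lemma}\label{lem:env}
If the constant $C_0\ge4$ is large enough then the following hold.
\begin{itemize}
\item[(a)] $|U_i|\le Z_i$, $|g_i|\le Z_i$ and $\sup L_i\le nZ_i$.
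\item[(b)] For $|w|\le1$ we have $|H_i(w)|\le Z_i$ and, if group $i$ is regular, $H_i(w)\ge Z_i^{-1}I$. If it is not regular then $Z_i\ge n$.
\item[(c)] $|\nabla^kH_i(w)|\le CZ_i\{1+|w|+B_i(w)\}$ for all $w$ and $0\le k\le8$.
\item[(d)] $E(Z_i^q)\le C_q(n_i/n+n/n_i)^q$ for all $q\ge2$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (a) follows from the definitions. So does (b), since (A1) gives $b''(s)\ge b''(0)e^{-c_3|s|}$. For (c), integrate $|b'''|\le c_3b''$ twice to obtain
$$b''(\eta+s)\le b''(\eta)(1+c_3|s|)+c_3^2\{b(\eta+s)-b(\eta)-sb'(\eta)\}.$$
With $s=w^TX_{ij}$, the terms in braces are non-negative and sum over $j$ to $\phi B_i(w)$. Now use (A1) and $\max_j|X_{ij}|^{k+2}\le nZ_i$.

For (d), apply (\ref{eq:MZ}) to $g_i$ conditionally on $U_i$, and apply Jensen's inequality to the sum in $Z_i$. Hoeffding's inequality, used entrywise, gives
\begin{equation}\label{eq:hoef}
P(\lambda_i<cn_i)\le Ce^{-cn_i}.
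\end{equation}
Hence $E\{n/(1+\lambda_i)\}^q\le C_q(n/n_i)^q$.
\end{proof}

Let $\alpha>0$. By (A3), Lemma \ref{lem:env}(d), Markov's inequality and a union bound, there are constants $C_q$ such that, with probability at least $1-\alpha$,
\begin{equation}\label{eq:design}
\frac1m\sum_{i=1}^mE(Z_i^q|\Xsc)\le C_q\quad\mbox{for all integers }q\ge1.
\end{equation}
Until Section \ref{sec:pop} we fix such an $\Xsc$ and suppress the conditioning on it. Every bound is uniform over designs that satisfy (\ref{eq:design}), and so yields an $O_p$ statement.

Given $U_i$, the vector $g_i$ is a sum of independent centred terms. For $2\le k\le10$, its $k$th order conditional cumulants are at most $C\eps^{k-2}E(Z_i|U_i)$. Every term in the cumulant expansion of an odd moment contains a cumulant of odd order. Hence
\begin{equation}\label{eq:odd}
m^{-1}\textstyle\sum_iE\{p_i(g_i)\}=O(\eps)
\end{equation}
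whenever the $p_i$ are odd polynomials of degree below $10$ whose coefficients are functions of $U_i$ bounded by $CZ_i^a$.

\section{Score Expansion}\label{sec:score}

Put $\mu=\beta_\sA-\beta^0_\sA$, $\xi=n^{1/2}(\beta_\sB-\beta^0_\sB)$ and $\tau=(\mu,\vech(\Sigma+\mu\mu^T))$. The $N(\mu,\Sigma)$ density $p_\tau(u)$ is proportional to $\exp\{\nu^Tt(u)\}$, with mean parameter $\tau$ and natural parameter $\nu=\nu(\tau)$. We work with $\vt=(\tau,\xi)$, whose true value is $\vt^0=(\tau^0,0)$, and write
$$[\vt]=1+|\tau|+|\Sigma^{-1}|+|\xi|.$$
The function $\nu$ and each of its derivatives are bounded by a polynomial in $[\vt]$. The smallest eigenvalue of $\Sigma$ is concave in $\tau$, so $[\vt]$ is convex. Up to a constant,
$$\ell=\sum_i\ell_i,\qquad\ell_i=\log\int\exp\{L_i(u-U_i,\eps\xi)\}\,p_\tau(u)\,du.$$

Fix a group and drop its subscript. For $x=(z,\xi)\in\real^{\dF}$ and $0\le e\le\eps$, define
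\begin{gather*}
B_e(x)=\int_0^1(1-s)\,x^TH(sex)\,x\,ds,\qquad\Lsc_e(x)=g^Tx-B_e(x),\\
K_e(z)=\Lsc_e(x)+\nu^T\{t(U+ez)-t(U)\},\qquad
f_e(z)=\begin{bmatrix}\dot t(U)z+e\,(0,\vech(zz^T))\\ \nabla_\xi\Lsc_e(x)\end{bmatrix}.
\end{gather*}
For $e>0$ we have $B_e(x)=B(ex)/(ne^2)$. Thus $B_e$ is convex and $\Lsc_\eps(x)=L(\eps x)$. Let $\langle\cdot\rangle_e$ denote expectation under the density in $z$ proportional to $\exp K_e$, and put $S(\vt)=\langle f_\eps\rangle_\eps$. The substitution $u=U+\eps z$ shows that $\nabla_\nu\ell_i$ is $t(U_i)-\tau$ plus $\eps$ times the upper block of $S_i$. Also, $\nabla_\xi\ell_i$ is the lower block of $S_i$. With $\bar t=m^{-1}\sum_it(U_i)$, the likelihood equations are therefore
\begin{equation}\label{eq:likeq}
\bar S(\vt)=(\zeta,0),\qquad\mbox{where }\tau=\bar t+\eps\zeta.
\end{equation}

\subsection{An Expansion Valid in Every Group}

\begin{lemma}\label{lem:lap}
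For positive definite $\Sigma$ and $|\xi|\le n^{1/2}$,
$$S_i(\vt)=P_{0i}+\eps P_{1i}+\eps^2P_{2i}+\eps^3P_{3i}+\eps^4R_i .$$
Each $P_{ki}$, the remainder $R_i$, and their $\vt$-derivatives up to order three are bounded by $C(Z_i[\vt])^a$. Moreover, $P_{ki}$ is a polynomial in $(g_i,\xi,\nu)$, of degree at most $3k+1$ in $g_i$, whose coefficients are functions of $U_i$ bounded by $CZ_i^a$. Reversing the sign of $(g_i,\xi)$ multiplies $P_{ki}$ by $(-1)^{k+1}$.
\end{lemma}

\begin{proof}
\emph{Moments under $\langle\cdot\rangle_e$.} Call the group \emph{good} if $8Z^2\le n^{1/2}$, and \emph{bad} otherwise. Good groups are regular, and bad groups have $n<64Z^4$. In a good group, Lemma \ref{lem:env}(b) gives $B_e(x)\ge|x|^2/(2Z)$ for $|x|\le8Z^2$. Convexity then gives $B_e(x)\ge4Z|x|$ for $|x|\ge8Z^2$. Hence
\begin{equation}\label{eq:decay}
\Lsc_e(x)\le16Z^3-Z|x|-\tfrac12B_e(x)\qquad\mbox{for all }x\mbox{ and }0\le e\le\eps.
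\end{equation}

Suppose that the group is good or that $e=\eps$. Then $K_e$ is concave and has a maximiser $z_0$. The convex function $\Theta=K_e(z_0)-K_e\ge0$ satisfies $\Theta(z_0+v/2)\le\Theta(z_0+v)/2$. Integrating over $v$ gives $\langle\exp(\Theta/2)\rangle_e\le2^{\dR}$. Lemma \ref{lem:env} gives $K_e(0)\ge-Z(1+|\xi|)^2$. Put $Q=|\Sigma^{-1/2}(U-\mu)|^2$. Writing out the inequality $K_e(z)\ge K_e(0)-\Theta(z)$, we obtain
$$-\Lsc_e(x)+\tfrac12|\Sigma^{-1/2}(U+ez-\mu)|^2\le\tfrac12Q+Z(1+|\xi|)^2+\Theta(z).$$
Combine this with (\ref{eq:decay}), or with $\Lsc_\eps\le nZ$. For every $k$ it follows that
\begin{align}
\big\langle\{|x|+B_e(x)\}^k\big\rangle_e&\le C_k(Z+Q+|\xi|)^{3k}&&\mbox{in a good group},\label{eq:momgood}\\
\big\langle\{|\Sigma^{-1/2}(U+\eps z-\mu)|^2+nZ-\Lsc_\eps(x)\}^k\big\rangle_\eps&\le C_k(n+Z+Q+|\xi|)^{3k}&&\mbox{in any group}.\label{eq:momall}
\end{align}
Since $B_\eps(x)\le Z|x|+nZ-\Lsc_\eps(x)$, (\ref{eq:momall}) bounds each moment of $|x|+B_\eps(x)$ by a polynomial in $nZ[\vt]$.

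\emph{Derivatives.} For $0\le s\le1$ we have $B(sex)\le B(ex)=ne^2B_e(x)\le B_e(x)$. So, by Lemma \ref{lem:env}(c), all $(e,\vt)$-derivatives of $K_e$ and $f_e$ up to order seven are bounded by $C\{Z+[\vt]+|x|+B_e(x)\}^a$. Differentiation under the integral sign is justified by (\ref{eq:decay}) in a good group. When $e=\eps$ is held fixed, it is justified by $\Lsc_\eps\le nZ$ and the Gaussian factor. Each derivative of $\langle f_e\rangle_e$ is a polynomial in expectations of products of $f_e$ and derivatives of $f_e$ and $K_e$. Thus, in a good group, all derivatives of $\langle f_e\rangle_e$ up to order seven are at most $C(Z[\vt])^a$, uniformly in $0\le e\le\eps$. Taylor's theorem in $e$ gives the expansion and its bounds, with $P_k=(k!)^{-1}\partial_e^k\langle f_e\rangle_e$ at $e=0$.

\emph{Polynomial structure.} At $e=0$ the law of $z$ is $N(h_\sAA^{-1}(g_\sA-h_\sAB\xi),h_\sAA^{-1})$, and $|h_\sAA^{-1}|\le Z$. For $k\ge1$, $\partial_e^kK_e$ at $e=0$ is a polynomial in $x$ of degree at most $k+2$ and parity $(-1)^k$. For $k\ge0$, $\partial_e^kf_e$ at $e=0$ is a polynomial in $(g,x)$ of degree at most $k+1$ and parity $(-1)^{k+1}$. Taking Gaussian expectations gives the stated properties of $P_k$.

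\emph{Bad groups.} If the group is regular, define $P_k$ by the same Gaussian formulae. If it is not, put $P_k=0$. In both cases define $R$ by subtraction. By (\ref{eq:momall}), $S$ and its derivatives are at most $C(nZ[\vt])^a$. Since $\eps^{-2}=n<64Z^4$, the required bounds on $R$ follow.
\end{proof}

\subsection{The First Two Terms}

For a regular group, write $\dot t=\dot t(U)$ and define
$$W=h_\sAA^{-1},\quad\Gamma=Wh_\sAB,\quad\Psi_\circ=h_\sBB-h_\sBA\Gamma,\quad F=\begin{bmatrix}\dot t\,W\\-\Gamma^T\end{bmatrix},\quad G=\begin{bmatrix}\dot t\,Wg_\sA\\g_\sB-\Gamma^Tg_\sA\end{bmatrix}.$$
For other groups these are all zero. With $y=(\zeta,\xi)$, evaluation at $e=0$ gives
$$P_{0i}-(\zeta,0)=G_i-M_iy,\qquad M_i=\begin{bmatrix}I&\dot t\,\Gamma_i\\O&\Psi_{\circ i}\end{bmatrix}.$$
Also,
\begin{equation}\label{eq:G}
E(G_i|U_i)=0,\qquad E(G_iG_i^T|U_i)=\bd(\dot t\,W_i\dot t^T,\Psi_{\circ i}).
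\end{equation}
Put $\Xi_i=(S_i-P_{0i})/\eps$. The likelihood equations (\ref{eq:likeq}) become
\begin{equation}\label{eq:fix}
\bar My=\bar G+\eps\,\bar\Xi(\vt),\qquad\vt=(\bar t+\eps\zeta,\xi).
\end{equation}

\begin{lemma}\label{lem:P1}
Regard $F_i$ as a function of $U_i$. Then $\nabla_\nu P_{1i}=F_i\dot t^T$ and $E\{P_{1i}(\vt^0)|U_i\}=\Ssc F_i(U_i)$.
\end{lemma}

\begin{proof}
We may assume that the group is regular. Let $h'=\nabla H(0)$. Its slices in the A directions are the derivatives of $h$ with respect to $U$. Put $\chi_\sA=h'_{\rm AAA}\star W$ and $\chi_\sB=h'_{\rm AAB}\star W$. At $e=0$,
$$\partial_eK_e=-\tfrac16h'[x,x,x]+\nu^T\dot t\,z\qquad\mbox{and}\qquad P_1=\langle\partial_ef_e\rangle_0+F\,\langle\nabla_z\partial_eK_e\rangle_0 .$$
The second formula uses Gaussian integration by parts and the linearity of $f_0$ in $z$. It gives the first claim.

At $\xi=0$ we have $E(\langle zz^T\rangle_0|U)=W+Wh_\sAA W=2W$. Therefore
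$$E(P_1|U)=(0,\ 2\vech W,\ -\chi_\sB)+F(\dot t^T\nu-\chi_\sA).$$
On the other hand $\dv W=-W\chi_\sA$, and the product rule gives $\dv F=(0,2\vech W,-\chi_\sB)-F\chi_\sA$. Finally, $\dot t^T\nu=-(\Sigma^0)^{-1}U$ at $\vt^0$.
\end{proof}

For fixed $\Xsc$, $F_i$ and its derivatives grow at most exponentially, so (\ref{eq:stein}) applies. At $\tau^0$ the Jacobian of $\nu$ is $\Cov\{t(U)\}^{-1}$. Define
$$N=\bar P_1(\vt^0)+E\{\nabla_\tau\bar P_1(\vt^0)\}(\bar t-\tau^0).$$
By Lemma \ref{lem:P1} and (\ref{eq:stein}), the two summands of $N$ have covariances with $\bar t$ equal to $-m^{-2}\sum_iE(F_i\dot t^T)$ and $m^{-2}\sum_iE(F_i\dot t^T)$. Hence
\begin{equation}\label{eq:cancel}
E\bar P_1(\vt^0)=0\qquad\mbox{and}\qquad\Cov(N,\bar t)=0.
\end{equation}
This cancellation is the reason that third derivatives do not appear in (\ref{eq:main}).

\section{Location of the Global Maximiser}\label{sec:global}

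Let $\widetilde\Sigma=m^{-1}\sum_i(U_i-\bar U)(U_i-\bar U)^T$, and define
$$\Zsc=\Big(\frac1m\sum_iZ_i^{q_0}\Big)^{1/q_0}+|\widetilde\Sigma^{-1}|,\qquad\rho=n^\delta,\qquad\Asc=\{\Zsc\le\rho\}.$$
Only finitely many exponents $a$ occur in the proof, and none depends on $q_0$ or $\delta$. We fix $q_0$ larger than all of them. We fix $\delta>0$ so small that $\eps\rho^a\to0$ for all of them. Since bad groups have $n<64Z_i^4$, for the fixed values of $k$ used below we have
\begin{equation}\label{eq:bad}
\frac1m\sum_{i\ {\rm bad}}(nZ_i)^k\le\frac{C\rho^{5k+4}}{n}\qquad\mbox{on }\Asc.
\end{equation}

Each diagonal entry of $\widetilde\Sigma^{-1}$ is distributed as a constant times $m/\chi^2_{m-\dR}$. With (\ref{eq:design}), this shows that every fixed moment of $\Zsc$ is bounded for large $m$. Hence $P(\Asc^c)=O(n^{-k})$ for every $k$. By (\ref{eq:MZ}) and the chi-squared tail bound, $P(\Zsc>C)=O(m^{-k})$ for a suitable $C$ and every $k$. Taking the geometric mean of these bounds gives
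\begin{equation}\label{eq:probA}
P(\Asc^c)=O\{(mn)^{-k}\}\qquad\mbox{for every }k.
\end{equation}

By (\ref{eq:design}) and Lemma \ref{lem:env}(b), at least half of the groups are regular, and these have $\Psi_{\circ i}\ge Z_i^{-1}I$. The Cauchy-Schwarz inequality gives $\bar\Psi_\circ\ge(4\bar Z)^{-1}I$. With $M=E\bar M$, it follows that
\begin{equation}\label{eq:Minv}
|\bar M^{-1}|\le C\Zsc^a\ \mbox{ everywhere},\qquad|M^{-1}|\le C.
\end{equation}

\begin{lemma}\label{lem:global}
On $\Asc$, the function $\ell$ has a unique global maximiser $\vthat=(\bar t+\eps\widehat\zeta,\widehat\xi)$. With $\yhat=(\widehat\zeta,\widehat\xi)$, it satisfies $[\vthat]+|\yhat|\le C\Zsc^a$.
\end{lemma}

\begin{proof}
\emph{Step 1: comparison with the true value.} Restricting the integral to $|u-U_i|\le\eps$ gives $\ell_i(\vt^0)\ge-\frac12\dR\log n-CZ_i^2$. Put
$$J_i=-\log\int\exp(-n^{1/2}|u-U_i|)\,p_\tau(u)\,du\ge0.$$
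For every $\vt$, good groups have $\ell_i\le16Z_i^3-|\xi|-J_i$ by (\ref{eq:decay}). Bad groups have $\ell_i\le nZ_i\le64Z_i^5$. So every $\vt$ with $\ell(\vt)\ge\ell(\vt^0)$ satisfies
\begin{equation}\label{eq:level}
\frac1m\sum_{i\ {\rm good}}(|\xi|+J_i)\le C\rho^5.
\end{equation}
By (\ref{eq:bad}) at least half of the groups are good. Hence $|\xi|\le C\rho^5$.

\emph{Step 2: existence.} Let $v$ be a unit vector, and put $\sigma^2=v^T\Sigma v$ and $r=\min(n^{1/2},1/\sigma)$. We have
$$n^{1/2}|u-U_i|\ge r|v^T(U_i-\mu)|-r|v^T(u-\mu)|,\qquad\int e^{r|v^T(u-\mu)|}p_\tau(u)\,du\le2e^{1/2}.$$
Thus $J_i\ge r|v^T(U_i-\mu)|-2$. Let $U_*$ be the mean of the $U_i$ over good groups, and put $\omega_i=|v^T(U_i-U_*)|$. The triangle inequality and (\ref{eq:level}) give
\begin{equation}\label{eq:spread}
r|v^T(U_*-\mu)|+\frac rm\sum_{i\ {\rm good}}\omega_i\le C\rho^5.
\end{equation}
Now $|U_*|\le2\rho$ and $m^{-1}\sum_i\omega_i^2\ge v^T\widetilde\Sigma v\ge1/\rho$. By (\ref{eq:bad}), the good groups contribute at least $1/(2\rho)$ to this average. Also $m^{-1}\sum_i\omega_i^3\le C\rho^3$. The Cauchy-Schwarz inequality then gives $m^{-1}\sum_{\rm good}\omega_i\ge c\rho^{-5}$. Hence $r\le C\rho^{10}<n^{1/2}$, which forces $r=1/\sigma$. As $v$ was arbitrary, (\ref{eq:spread}) yields
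$$|\Sigma^{-1}|\le C\rho^{20},\qquad|\Sigma^{-1/2}(U_*-\mu)|\le C\rho^5,\qquad Q_i\le C\rho^{22}Z_i^2 .$$
Moreover $J_i\ge\frac12\log\det\Sigma-C$, so $\log\det\Sigma\le C\rho^5$. The set $\{\vt:\ell(\vt)\ge\ell(\vt^0)\}$ is therefore a compact subset of the parameter space. A global maximiser exists, and every global maximiser solves (\ref{eq:likeq}).

\emph{Step 3: a polynomial bound.} At a maximiser, put $s=\tr\Sigma+|\mu|^2$. By (\ref{eq:likeq}),
$$s=\frac1m\sum_i\big\langle|U_i+\eps z|^2\big\rangle_\eps .$$
A good group contributes at most $C(\rho Z_i)^a$ to the sum, by (\ref{eq:momgood}). A bad group contributes at most $Cs(n\rho Z_i)^a$, by (\ref{eq:momall}) and the inequality $|u|^2\le2|\mu|^2+2|\Sigma||\Sigma^{-1/2}(u-\mu)|^2$. Then (\ref{eq:bad}) gives $s\le C\rho^a+Cs\rho^a/n$. Hence $s\le C\rho^a$, and $[\vthat]\le C\rho^a$.

\emph{Step 4: refinement and uniqueness.} Equation (\ref{eq:fix}), Lemma \ref{lem:lap} and (\ref{eq:Minv}) now give $|\yhat|\le C\Zsc^a(1+\eps\rho^a)\le C\Zsc^a$. It follows that $|\widehat\Sigma-\widetilde\Sigma|\le C\eps\rho^a\le1/(2\rho)$. Therefore $|\widehat\Sigma^{-1}|\le2\Zsc$ and $[\vthat]\le C\Zsc^a$. If $y$ and $y'$ correspond to two maximisers, then (\ref{eq:fix}) and the convexity of $[\,\cdot\,]$ give $|y-y'|\le C\eps\rho^a|y-y'|$. So $y=y'$.
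\end{proof}

On $\Asc$ the maximiser has norm at most $C\rho^a\le mn$. Together with (\ref{eq:probA}), this proves Theorem \ref{thm:main}(a).

\section{Stochastic Expansion of the Estimator}\label{sec:stoch}

\subsection{Expandable Statistics}

Write $O_*(r)$ for a random quantity whose $L^q$ norm is $O(r)$ for each fixed $q$. A \emph{centred average} is a quantity $m^{-1}\sum_if_i$ in which $f_i$ is a mean zero function of group $i$ and $m^{-1}\sum_iE|f_i|^q=O(1)$ for each $q$. By (\ref{eq:MZ}) it is $O_*(m^{-1/2})$. Call $T$ \emph{expandable} if, entrywise,
$$T=T^{(0)}+T^{(1)}+T^{(2)}+O_*(m^{-3/2}).$$
Here $T^{(0)}$ is deterministic and bounded, $T^{(1)}$ is a centred average, and $T^{(2)}$ is a sum of a bounded number of products of two centred averages.

Sums and products of expandable statistics are expandable. A product of three centred averages has mean $O(m^{-2})$, because only the diagonal terms contribute. With H\"older's inequality this gives, for expandable $T_1$ and $T_2$,
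\begin{equation}\label{eq:delta}
E(T_1)=T_1^{(0)}+O(m^{-1}),\qquad\Cov(T_1,T_2)=\Cov(T_1^{(1)},T_2^{(1)})+O(m^{-2}).
\end{equation}
Quantities that involve $\vthat$ are set to zero off $\Asc$. By (\ref{eq:probA}), this does not affect expandability. The matrix $\bar M^{-1}$ is expandable, by (\ref{eq:Minv}) and three iterations of $\bar M^{-1}=M^{-1}-M^{-1}(\bar M-M)\bar M^{-1}$.

\subsection{The Centre of the Expansion}

By Lemma \ref{lem:lap}, the map $y\mapsto\eps M^{-1}E\bar\Xi(\tau^0+\eps\zeta,\xi)$ has Lipschitz constant $O(\eps)$ on the unit ball. Its value at zero is $M^{-1}E\bar S(\vt^0)$. This is $O(\eps^3)$, by (\ref{eq:cancel}) and by (\ref{eq:odd}) applied to $P_2$. So the map has a fixed point $y^*=(\zeta^*,\xi^*)$, with
\begin{equation}\label{eq:ystar}
y^*=M^{-1}E\bar S(\vt^0)+O(\eps^4)=O(\eps^3).
\end{equation}
Put $\vt^*=(\tau^0+\eps\zeta^*,\xi^*)$.

In the exact likelihood case, $\langle\cdot\rangle_\eps$ at $\vt^0$ is conditional expectation of the random effect given the data. Then $ES_i(\vt^0)=0$ by iterated expectation, and $y^*=0$.

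\subsection{Expansion About the Centre}

On $\Asc$, (\ref{eq:fix}) and the definition of $y^*$ give
\begin{gather}
\bar M(\yhat-y^*)=\bar G-(\bar M-M)y^*+\eps\{\bar\Xi(\vthat)-E\bar\Xi(\vt^*)\},\label{eq:diff}\\
v\equiv\vthat-\vt^*=(\bar t-\tau^0,0)+\bd(\eps I,I)(\yhat-y^*).\label{eq:v}
\end{gather}
On the segment from $\vt^*$ to $\vthat$ we have $[\vt]\le C\Zsc^a$. Lemma \ref{lem:lap} and (\ref{eq:Minv}) therefore give
$$|\yhat-y^*|\le C\Zsc^a\big\{|\bar G|+|\bar M-M|+|\bar\Xi(\vt^*)-E\bar\Xi(\vt^*)|+|\bar t-\tau^0|+\eps|\yhat-y^*|\big\}.$$
The last term can be absorbed into the left side, since $\eps\rho^a\to0$. Hence $\yhat-y^*$ and $v$ are $O_*(m^{-1/2})$, and
\begin{equation}\label{eq:taylor}
\bar\Xi(\vthat)=\bar\Xi(\vt^*)+\nabla\bar\Xi(\vt^*)v+\tfrac12\nabla^2\bar\Xi(\vt^*)[v,v]+O_*(m^{-3/2}).
\end{equation}

Insert (\ref{eq:v}) and (\ref{eq:taylor}) into (\ref{eq:diff}), and split each average into its mean and a centred average. Collect on the left the terms that are linear in $\yhat-y^*$ with deterministic coefficients. Their matrix is $M+O(\eps)$. The right side is then the sum of
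\begin{itemize}
\item $\bar G$ plus $\eps$ times a centred average;
\item bounded multiples of products of two factors, each an entry of $\yhat-y^*$ or a centred average;
\item an $O_*(m^{-3/2})$ term.
\end{itemize}
It follows that $\yhat-y^*=\yhat^{(1)}+O_*(m^{-1})$, where $\yhat^{(1)}$ is $M^{-1}\bar G$ plus $\eps$ times a centred average. Substituting this into the products shows that $\yhat$ is expandable. By (\ref{eq:v}) and (\ref{eq:taylor}), so are $v$ and $\bar\Xi(\vthat)$.

We now use (\ref{eq:fix}) once more, to gain a factor of $\eps$. On $\Asc$,
\begin{equation}\label{eq:split}
\yhat=y^\circ+\eps T,\qquad y^\circ=\bar M^{-1}\bar G,\qquad T=\bar M^{-1}\bar\Xi(\vthat).
\end{equation}
The statistic $y^\circ$ is defined everywhere. Since $\bar M$ is a function of the random effects, (\ref{eq:G}) gives $E(y^\circ|U_1,\ldots,U_m)=0$. The statistic $T$ is expandable, with $T^{(0)}=y^*/\eps=O(\eps^2)$ and
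$$MT^{(1)}=\bar\Xi(\vt^*)-E\bar\Xi(\vt^*)+E\{\nabla\bar\Xi(\vt^*)\}v^{(1)}-(\bar M-M)T^{(0)}.$$

At $\vt^0$, the polynomials $P_{2i}$, $\nabla_\tau P_{2i}$ and $\nabla_\xi P_{1i}$ are odd in $g_i$. As $\vt^*-\vt^0=O(\eps^3)$, (\ref{eq:odd}) yields
$$E\nabla_\tau\bar\Xi(\vt^*)=E\nabla_\tau\bar P_1(\vt^0)+O(\eps^2),\qquad E\nabla_\xi\bar\Xi(\vt^*)=O(\eps).$$
Consequently
$$MT^{(1)}=N+\eps\{\bar P_2(\vt^0)-E\bar P_2(\vt^0)\}+\eps A\bar G+\eps^2T'',$$
where $A$ is a bounded deterministic matrix and $T''$ is a centred average. By (\ref{eq:G}) and (\ref{eq:cancel}), both $\bar G$ and $N$ are uncorrelated with $\bar t$. By (\ref{eq:odd}), $\Cov(\bar P_2(\vt^0),\bar t)$ and $\Cov(\bar P_1(\vt^0),\bar G)$ are $O(\eps/m)$. Therefore
\begin{equation}\label{eq:cross}
\Cov(T^{(1)},\bar t)=O(\eps^2/m),\qquad\Cov(T^{(1)},\bar G)=O(\eps/m).
\end{equation}

\section{Approximation of the Covariance Matrix}\label{sec:cov}

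Let $\widetilde\theta=(\beta_\sA^0+\bar U,\vech\widetilde\Sigma,\beta_\sB^0)$. It is expandable, with $\widetilde\theta^{(1)}=(\bar t-\tau^0,0)$. Normal sampling theory gives $\Cov(\widetilde\theta)=\bd(V_m,O)$. Split $\zeta=(\zeta_1,\zeta_2)$ according to the two blocks of $t$. Let $J$ be the linear map
$$J(\zeta_1,\zeta_2,\xi)=\big(\zeta_1,\ \zeta_2-\vech(\bar U\zeta_1^T+\zeta_1\bar U^T),\ \xi\big).$$
Converting from $\vt$ to $\theta$ and using (\ref{eq:split}), we obtain the identity
\begin{equation}\label{eq:rep}
\thetahat=\widetilde\theta+\eps Jy^\circ+\eps^2T',\qquad T'=JT-\big(0,\vech(\widehat\zeta_1\widehat\zeta_1^T),0\big),\qquad\mbox{on }\Asc.
\end{equation}
Since $|\thetahat|\le mn$, (\ref{eq:probA}) shows that the two sides of (\ref{eq:rep}) differ by $O_*\{(mn)^{-k}\}$ for every $k$.

The statistic $T'$ is expandable. By (\ref{eq:ystar}), $T'^{(1)}$ differs from $T^{(1)}$ by $\eps^2$ times a centred average, so it also satisfies (\ref{eq:cross}). Its constant term is $O(\eps^2)$, and is zero in the exact likelihood case. Taking means in (\ref{eq:rep}) and using (\ref{eq:delta}) proves Theorem \ref{thm:main}(c).

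The vector $Jy^\circ$ has mean zero given the random effects, so it is exactly uncorrelated with $\widetilde\theta$. It is expandable, with linear part $M^{-1}\bar G$. By (\ref{eq:delta}) and (\ref{eq:cross}),
\begin{align*}
\Cov(\thetahat)&=\Cov(\widetilde\theta)+\eps^2\big\{\Cov(Jy^\circ+\eps T')+\Cov(T',\widetilde\theta)+\Cov(\widetilde\theta,T')\big\}+O\{(mn)^{-2}\}\\
&=\Cov(\widetilde\theta)+\eps^2\big\{M^{-1}\Cov(\bar G)M^{-T}+O(\eps^2m^{-1}+m^{-2})\big\}.
\end{align*}
Let $\Lambda_m$, $\Delta_m$ and $\Psi_m$ be the averages over $i$ of $E(\dot t\,W_i\dot t^T)$, $E(\dot t\,\Gamma_i)$ and $E(\Psi_{\circ i})$. Then (\ref{eq:G}) and block inversion of $M$ give
\begin{equation}\label{eq:fixedDesign}
\Cov(\thetahat)=\begin{bmatrix}V_m+\dfrac{\Lambda_m}{mn}&O\\[2ex]O&O\end{bmatrix}+\frac1{mn}\begin{bmatrix}\Delta_m\\-I\end{bmatrix}\Psi_m^{-1}\begin{bmatrix}\Delta_m\\-I\end{bmatrix}^T+O\Big(\frac1{m^2n}+\frac1{mn^2}\Big).
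\end{equation}

\section{Population Forms of the Second Terms}\label{sec:pop}

We now let $\Xsc$ be random again. Write $h_i=n_i\widehat\Omega_i/(n\phi)$. Given $U_i$, the matrix $\widehat\Omega_i$ is an average of $n_i$ independent matrices with mean $\Omega_i=\Omega(U_i)$. By (\ref{eq:MZ}), every $L^q$ norm of $\widehat\Omega_i-\Omega_i$ is $O(n_i^{-1/2})$.

Let $\chi$ be any of the maps that send $\Omega$ to $\Omega_\sAA^{-1}$, to $\Omega_\sAA^{-1}\Omega_\sAB$ or to $\Omega_\sBB-\Omega_\sBA\Omega_\sAA^{-1}\Omega_\sAB$. Define $r_i$ by
$$\chi(\widehat\Omega_i)\,I(i\mbox{ regular})=\chi(\Omega_i)+\chi'(\Omega_i)(\widehat\Omega_i-\Omega_i)+r_i .$$
We have $|\Omega_i^{-1}|\le Ce^{c_3r_0|U_i|}$. In regular groups, $|\widehat\Omega_i^{-1}|\le C(n_i/n)Z_i$ and
$$|r_i|\le C\big(1+|\Omega_i|+|\widehat\Omega_i|+|\Omega_i^{-1}|+|\widehat\Omega_i^{-1}|\big)^a\,|\widehat\Omega_i-\Omega_i|^2 .$$
By (\ref{eq:hoef}), group $i$ is irregular with probability at most $Ce^{-cn_i}$. H\"older's inequality therefore gives
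$$E\{(1+|U_i|)^2|r_i|\}\le C(n_i/n+n/n_i)^a/n_i .$$
Multiply the linear term by the relevant factors $\dot t(U_i)$ and integrate over $U_i$. The results are independent across groups, with mean zero and variance $O(1/n_i)$. The three maps enter $\Lambda_m$, $\Delta_m$ and $\Psi_m$ with weights $\phi n/n_i$, $1$ and $n_i/(n\phi)$ respectively. By (A3), each of
$$\Lambda_m-\phi(n/\nH)\Lambda,\qquad\Delta_m-\Delta,\qquad\Psi_m-\Psi/\phi$$
is thus $O_p\{n^{-1}+(mn)^{-1/2}\}=O_p(m^{-1}+n^{-1})$. Substitution into (\ref{eq:fixedDesign}) proves Theorem \ref{thm:main}(b).\qed

\section{Proofs of the Remaining Results}\label{sec:restProofs}

\subsection{Proof of Corollary \ref{cor:compare}}

In this subsection $W=\Omega_\sAA^{-1}$, $\Gamma=W\Omega_\sAB$ and $\dot t_2=2D^+(u\otimes I)$. By (A1) and (A2) these functions are continuously differentiable and (\ref{eq:stein}) applies to them. We use the symbols of Section 3.1 of Maestrini \textit{et al.} (2024), in which $\psi_1=\vech(\Sigma^0-UU^T)$, $\psi_2=\Omega'_{\rm AAA}\star W$ and $\psi_3=\Omega'_{\rm AAB}\star W$. Differentiation gives $\dv W=-W\psi_2$ and $\dv\Gamma^T=\psi_3-\Gamma^T\psi_2$. Their definitions can therefore be written as
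\begin{gather*}
\Lambda_\sAA=-E\{(\Ssc W)U^T+U(\Ssc W)^T+W\},\qquad\Lambda_\sAB^T=-E\{(\Ssc\Gamma^T)U^T\},\qquad\Phi=-E\{(\Ssc\Gamma^T)\psi_1^T\},\\
2\psi_4=\Ssc(\dot t_2W),\qquad4\Psi_8=\dot t_2W\dot t_2^T,\qquad\Psi_9=\psi_1\psi_4^T+\psi_4\psi_1^T,\qquad E(\Psi_6)=\Psi .
\end{gather*}
The Jacobian of $\psi_1$ is $-\dot t_2$. So (\ref{eq:stein}) gives
$$\Lambda_\sAA=E(W),\quad\Lambda_\sAB=E(\Gamma),\quad\Phi^T=-E(\dot t_2\Gamma),\quad2E(\Psi_9-2\Psi_8)=E(\dot t_2W\dot t_2^T).$$
Substitution into their formula, with block inversion, proves the first claim.

Up to $o_p\{(mn)^{-1}\}$, the errors of their approximations for $\widehat\beta_\sA$ and $\vech\widehat\Sigma$ are then
$$\frac{\phi(n/\nH-1)}{mn}E(W)\qquad\mbox{and}\qquad\frac{\phi(n/\nH-1)}{mn}E(\dot t_2W\dot t_2^T)-\frac{V_\Sigma}{m^2},$$
and the other blocks agree. The matrices $E(W)$ and $V_\Sigma$ are positive definite, so the second claim follows.\qed

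\subsection{Proof of Corollary \ref{cor:clt}}

Fix $\Xsc$ satisfying (\ref{eq:design}). By (\ref{eq:rep}), the $(\beta_\sA,\vech\Sigma)$ block of $\thetahat-E\thetahat$ is $\bar t-\tau^0+o_p(m^{-1/2})$. The $\beta_\sB$ block is $\eps\Psi_m^{-1}$ times the lower block of $\bar G$, plus $o_p(\eps m^{-1/2})$. The two leading terms are uncorrelated centred averages, so Lyapunov's theorem applies to them jointly. Section \ref{sec:pop} identifies the limiting covariance matrix. The statements about centring follow from Theorem \ref{thm:main}(c).\qed

\subsection{Proof of Corollary \ref{cor:disp}}

Put $s=\phi/\widehat\phi$. Replace $\Lsc_e$ by $s\Lsc_e$ in $K_e$, and leave $f_e$ unchanged. The likelihood equations are again (\ref{eq:likeq}). The bounds in Lemma \ref{lem:lap} and the conclusion of Lemma \ref{lem:global} are deterministic. Their proofs hold uniformly for $s$ in a compact subinterval of $(0,\infty)$, with $s$ as a further argument of differentiation. Only the constants change, and $n^{1/2}$ becomes $sn^{1/2}$ in $J_i$ and $r$.

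The mean of $z$ at $e=0$ does not depend on $s$, so neither do $P_{0i}$, $\bar M$ and $\bar G$. Subtracting the two versions of (\ref{eq:fix}) gives $|\yhat(s)-\yhat(1)|\le C\eps\Zsc^a|s-1|$ on $\Asc$. Hence the two estimators of $\theta$ differ by $O_p\{\eps^2(mn)^{-1/2}\}$ in conditional $L^2$ norm. Since $\Cov(\thetahat|\Xsc)=O_p(m^{-1})$, the Cauchy-Schwarz inequality completes the proof.\qed

\subsection{Proof of (\ref{eq:bias})}

Here every group is regular, $M=I$ and $h=e^\eta/\phi$. We compare the Gamma law with the law of $\phi$ times a Poisson variable of mean $e^\eta/\phi$. The latter is an exact likelihood case, so $ES_i(\vt^0)=0$ under it. The polynomials $P_{ki}$ are the same for both laws, and $P_{0i}$ and $P_{1i}$ have mean zero under both. The third cumulants of $Y$ are $2\phi^2e^\eta$ and $\phi^2e^\eta$. So the conditional third moments of $g$ differ by $\eps h$. The higher conditional moments differ by $\eps$ times factors that have bounded moments.

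Write $K_e=K_0+ek_1+e^2k_2+\cdots$. Then $k_1=-hz^3/6+O(z)$ and $k_2=-hz^4/24+O(z^2)$ as polynomials in $z$. Under $z\sim N(g/h,1/h)$, the first entry of $P_2$ is
$$\Cov(z,k_2)+\tfrac12E\{(z-Ez)(k_1-Ek_1)^2\}=h^{-1}\{E(k_2')+\Cov(k_1',k_1)\}.$$
This is an odd cubic in $g$ with leading term $(-\frac16+\frac12)(g/h)^3$. Under the Gamma law, Lemma \ref{lem:lap} therefore shows that the first entry of $ES_i(\vt^0)$ is $\eps^3E(h^{-2})/3+O(\eps^4)$. By (\ref{eq:delta}) and (\ref{eq:rep}),
$$E(\widehat\beta)-\beta^0=\eps\zeta_1^*+O\{(mn)^{-1}\}.$$
Now (\ref{eq:ystar}) and $E(h^{-2})=\phi^2e^{2\sigma^2-2\beta^0}$ give (\ref{eq:bias}).\qed

\end{document}
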